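\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\BC}{\mathbb C}
\newcommand{\BN}{\mathbb N}
\newcommand{\BR}{\mathbb R}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\RC}{\mathrm C}
\newcommand{\RT}{\mathrm T}
\newcommand{\RU}{\mathrm U}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\renewcommand{\l}{\mathfrak l}
\newcommand{\opi}{\mathbin{\widehat\otimes_{\pi}}}
\newcommand{\oi}{\mathbin{\widehat\otimes_{\mathrm i}}}
\newcommand{\ddt}{\frac{d}{dt}\Big|_{t=0}}
\newcommand{\qaq}{\quad\text{and}\quad}

\theoremstyle{plain}
\newtheorem{thmd}{Theorem}[section]
\newtheorem{prpd}[thmd]{Proposition}
\newtheorem{lemd}[thmd]{Lemma}
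\theoremstyle{definition}
\newtheorem{dfn}[thmd]{Definition}
\newtheorem{remarkd}[thmd]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Formal Lie groups and distributions]
{Formal Lie groups and finitely supported distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Sun and Wang proved that the category of formal Lie groups can be
described equivalently by Lie pairs and by two kinds of topological Hopf
algebras. We give a short proof of their theorem by adapting Kostant's
treatment of graded Lie groups. The proof needs no subgroups or quotients
of formal Lie groups. It does not assume the classical correspondence
between Lie algebras and formal group laws, which it recovers as a
special case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Complex formal group laws in finitely many variables are classified by
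their Lie algebras. This is the formal Lie theory theorem (see
\cite[(14.2.3)]{Ha}), which Chen, Sun and Wang \cite{CSW4} extended to a
classification of formal Lie groups by Lie pairs. Our aim is to derive
their result (Theorem \ref{thm:main} below) directly from the
Poincar\'e--Birkhoff--Witt theorem. We first set out the four categories
of \cite{CSW4}.

\subsection{Lie pairs}
Lie groups are real and Hausdorff, with no restriction on the number of
components. For a Lie group $L$, we write $\Lie(L)$ for its Lie algebra
and $\l$ for the complexification of $\Lie(L)$.

\begin{dfn}\label{df:pair}
(a) A \textbf{Lie pair} $(\q,L)$ is given by a Lie group $L$, a
finite-dimensional complex Lie algebra $\q$ in which $\l$ is embedded as
a subalgebra, and a smooth action $\Ad$ of $L$ on $\q$ by Lie algebra
automorphisms, such that
\begin{itemize}
\item[(i)] $\Ad$ extends the adjoint representation of $L$ on $\l$; and
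\item[(ii)] $\frac{d}{dt}\big|_{t=0}\Ad_{\exp(t\tau)}\eta=[\tau,\eta]$
for all $\tau\in\Lie(L)$ and $\eta\in\q$.
\end{itemize}

\noindent(b) A \textbf{homomorphism}
$(\lambda,\gamma):(\q_1,L_1)\to(\q_2,L_2)$ consists of a Lie group
homomorphism $\gamma:L_1\to L_2$ and a Lie algebra homomorphism
$\lambda:\q_1\to\q_2$ that extends the differential of $\gamma$ and
satisfies $\lambda\circ\Ad_g=\Ad_{\gamma(g)}\circ\lambda$ for all
$g\in L_1$.
\end{dfn}

\subsection{Formal manifolds and formal Lie groups}\label{sec:fm}
Given a smooth manifold $X$ and $k\in\BN=\{0,1,2,\dots\}$, let $X^{(k)}$
be the space $X$ with the sheaf
$U\mapsto\RC^\infty(U)[[y_1,\dots,y_k]]$. Smooth functions are always
complex-valued.

\begin{dfn}
A \textbf{formal manifold} is a paracompact Hausdorff locally ringed
space $(M,\CO_M)$ over $\Spec(\BC)$ that is covered by \textbf{charts},
that is, by open subspaces isomorphic to $U^{(k)}$ with $U$ open in
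$\BR^n$ and $n,k\in\BN$. Morphisms are those of locally ringed spaces
over $\Spec(\BC)$.
\end{dfn}

The elements of $\CO(M):=\CO_M(M)$ are called formal functions. A formal
function $f$ has a value $f(a)\in\BC$ at each $a\in M$, given in a chart
by its constant term in the $y_j$, and $f$ is invertible where its values
are nonzero. Passing to values turns $M$ into a smooth manifold
$\underline M$, its reduction, and turns a morphism $\varphi$ into a
smooth map $\underline\varphi$. We use two foundational facts.
\begin{itemize}
\item Every open cover has a subordinate, locally finite partition of
unity by formal functions (see \cite[Proposition 2.3]{CSW1}). In
particular, cutoff functions exist, and every germ is the germ of an
element of $\CO(M)$.
\item Finite products exist. Charts $U^{(k)}$ of $M$ and $V^{(l)}$ of $N$
give a chart $(U\times V)^{(k+l)}$ of $M\times N$, with the evident
projections (see \cite[Theorem 1.9 and Section 6]{CSW1}).
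\end{itemize}

\begin{dfn}
A \textbf{formal Lie group} is a group object in the category of formal
manifolds. A \textbf{homomorphism} of formal Lie groups is a morphism
that respects the multiplications, and hence also the units and the
inversions.
\end{dfn}

\subsection{Hopf formal algebras and coalgebras}
Give $\CO(M)$ its smooth topology (see \cite[Section 4]{CSW1}): in every
chart, each derivative of each coefficient is required to converge
uniformly on compact sets. The strong dual $\CO(M)'$ is the space of
compactly supported formal distributions (see
\cite[Proposition 5.14]{CSW2}). Write $\opi$ and $\oi$ for the completed
projective and inductive tensor products. Then $\CO(M)$ is an algebra
with respect to $\opi$, and by transposition $\CO(M)'$ is a coalgebra
with respect to $\oi$ (see Proposition \ref{prop:spaces}).

\begin{dfn}
(a) A \textbf{Hopf formal algebra} is a Hopf algebra with respect to
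$\opi$ whose underlying topological algebra is isomorphic to $\CO(M)$ for
some formal manifold $M$.

\noindent(b) A \textbf{Hopf formal coalgebra} is a Hopf algebra with
respect to $\oi$ whose underlying topological coalgebra is isomorphic to
$\CO(M)'$ for some formal manifold $M$.

\noindent In both cases, all structure maps and all homomorphisms are
required to be continuous.
\end{dfn}

\subsection{The equivalence theorem}
We will prove the following result, which is \cite[Theorem 1.11]{CSW4}.

\begin{thmd}[Chen--Sun--Wang]\label{thm:main}
There are equivalences between
\begin{enumerate}
\item the category of Lie pairs;
\item the category of Hopf formal coalgebras;
\item the opposite of the category of Hopf formal algebras;
\item the category of formal Lie groups.
\end{enumerate}
They send a formal Lie group $G$ to its Lie pair $(\g,\underline G)$, to
$\CO(G)'$, and to $\CO(G)$.
\end{thmd}

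The substance of the theorem is the equivalence of (1) and (4). The only
earlier proof known to us is that of \cite{CSW4}; the sequel \cite{CSW5}
quotes it, and goes on to describe the Hopf algebras of a Lie pair
explicitly. That proof assumes the formal Lie theory theorem and
integrates $(\q,L)$ to a quotient
$(L\ltimes\mathcal G_\q)/\mathcal G_\l$, where $\mathcal G_\q$ and
$\mathcal G_\l$ are the formal groups of $\q$ and $\l$. It therefore
develops formal actions, isotropy representations, semidirect products,
normal subgroups and the existence of quotients, building on the theory
of formal submanifolds in \cite{CSW3}. None of this is needed here.

Instead, we regard formal functions as linear functionals on the
coalgebra $\Dist(M)$ of finitely supported distributions, and we rely on
one identity:
\begin{equation}\label{eq:key}
\ddt f\big(c\,\exp(t\tau)\,c'\big)=f(c\,\tau\,c').
\end{equation}
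On a formal Lie group $G$, it holds for every formal function $f$ and all
$c,c'\in\Dist(G)$. For a Lie pair, it singles out the formal functions on
$L^{(k)}$, where $k=\dim\q/\l$, among those functionals on the smash
product $\BC[L]\ltimes\RU(\q)$ that depend smoothly on the variable in
$L$. The multiplication, the inversion and all homomorphisms are read off
from this description.

The method comes from supergeometry. The use of finitely supported
distributions, and the recovery of a group from a smash product, are due
to Kostant \cite[Section 3]{Kos}. Koszul \cite{Kz} described the
structure sheaf of a Lie supergroup by coinduction. His construction
underlies the equivalences with Harish-Chandra pairs proved by
Vishnyakova \cite{V} for complex Lie supergroups, and by Jubin, Kotov,
Poncin and Salnikov \cite[Theorem 5.6]{JKPS} for $\BN$-graded Lie groups.
Closest to our setting, Kotov and Salnikov \cite[Section 2.2]{KS} attach
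the Hopf algebra $\Hom_{\RU(\l)}(\RU(\q),\RC^\infty(L))$ to a general
pair and identify it with an algebra of power series. Our Definition
\ref{df:smooth} describes the same space, and Lemma \ref{lem:twosided}
condenses their computation for its comultiplication.

What we add is a complete proof along these lines for formal manifolds,
with two economies. First, in the classical coordinates of the second
kind, the Poincar\'e--Birkhoff--Witt basis is exactly the basis of Taylor
coefficients. So no sheaf has to be constructed, no symmetrization is
needed, and the group axioms are inherited from the smash product.
Second, one universal property gives fullness, faithfulness and the
comparison with an arbitrary formal Lie group, without any structure
theorem for cocommutative Hopf algebras. Beyond textbook material, the
equivalence of (1) and (4) uses only the two facts in Section
\ref{sec:fm}. For (2) and (3) we argue as in \cite[Section 9.1]{CSW4},
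using the description of function spaces in Proposition
\ref{prop:spaces}.

Section \ref{sec:dist} treats finitely supported distributions. Section
\ref{sec:pair} passes from groups to pairs, and Section \ref{sec:group}
from pairs to groups. Theorem \ref{thm:main} is proved in Section
\ref{sec:proof}.

\section{Finitely supported distributions}\label{sec:dist}

Let $M$ and $N$ be formal manifolds.

\subsection{Coalgebras of distributions}
For $a\in M$, let $\Dist_a(M)$ be the space of linear functionals on the
stalk $\CO_{M,a}$ that vanish on some power of the maximal ideal. Put
\[
\Dist(M):=\bigoplus_{a\in M}\Dist_a(M),
\]
a vector space with no topology. Choose coordinates
$x_1,\dots,x_n,y_1,\dots,y_k$ centered at $a$. By Taylor's formula,
$\Dist_a(M)$ has the basis $\{\partial_a^{(I)}\}_{I\in\BN^{n+k}}$, where
$\partial_a^{(I)}$ extracts the $I$-th Taylor coefficient. Transposing
the algebra structures of the stalks makes $\Dist(M)$ a cocommutative
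coalgebra, with
\begin{equation}\label{eq:Delta}
\Delta\partial_a^{(I)}=\sum_{I'+I''=I}\partial_a^{(I')}\otimes\partial_a^{(I'')}
\qaq \epsilon(\partial_a^{(I)})=\delta_{I,0}.
\end{equation}
We identify the point $a$ with $\partial_a^{(0)}$, so that
$M\subset\Dist(M)$. The tangent space $\RT_a(M)$ is the span of the
$\partial_a^{(I)}$ with $|I|=1$. By \eqref{eq:Delta},
\begin{equation}\label{eq:T}
\RT_a(M)=\{c\in\Dist(M):\Delta c=c\otimes a+a\otimes c\}.
\end{equation}

Write $f(c)$ for the pairing of $f\in\CO(M)$ with $c\in\Dist(M)$. It is
nondegenerate: a nonzero $f$ has a nonzero Taylor coefficient somewhere,
and a nonzero $c$ is detected by a monomial times a cutoff function. We
therefore view $\CO(M)$ as a subalgebra of the dual algebra of the
coalgebra $\Dist(M)$.

A morphism $\varphi:M\to N$ induces a coalgebra homomorphism
\[
\varphi_*:\Dist(M)\to\Dist(N)\quad\text{with}\quad
\varphi^*f=f\circ\varphi_*\quad(f\in\CO(N)).
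\]
It restricts to the underlying map on $M$, and to the differential on
each $\RT_a(M)$.

In product charts, the map $(\pr_{1*}\otimes\pr_{2*})\circ\Delta$ sends
$\partial_{(a,b)}^{(I,J)}$ to $\partial_a^{(I)}\otimes\partial_b^{(J)}$.
It therefore gives an identification
\begin{equation}\label{eq:product}
\Dist(M\times N)=\Dist(M)\otimes\Dist(N).
\end{equation}
Since the tensor product is the categorical product of cocommutative
coalgebras, and $\Dist(\Spec(\BC))=\BC$, the functor $\Dist$ preserves
finite products. Moreover, for $F\in\CO(M\times N)$ and $c'\in\Dist(N)$,
\begin{equation}\label{eq:slice}
\text{the functional $c\mapsto F(c\otimes c')$ is a formal function on $M$.}
\end{equation}
Indeed, for $c'=\partial_b^{(J)}$ it is obtained, in each chart of $M$,
by taking a Taylor coefficient of $F$ in the variables of $N$.

\subsection{Morphisms and isomorphisms}
We start with a standard localization argument. Algebra homomorphisms are
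always unital.

\begin{lemd}\label{lem:local}
Let $\psi:\CO(N)\to\CO(M)$ be an algebra homomorphism. Suppose that there
is a map $p:M\to N$ with $\psi(f)(a)=f(p(a))$ for all $f\in\CO(N)$ and
$a\in M$. Then $\psi=\varphi^*$ for a unique morphism $\varphi:M\to N$.
\end{lemd}

\begin{proof}
The sets $\{b:f(b)\neq0\}$ form a base for the topology of $N$, and their
preimages $\{a:\psi(f)(a)\neq0\}$ are open. Hence $p$ is continuous. If
$f$ vanishes near $p(a)$, choose $\rho\in\CO(N)$ with $\rho f=0$ and
$\rho(p(a))=1$. Then $\psi(\rho)$ is invertible near $a$, so $\psi(f)$
vanishes near $a$. Thus the germ of $\psi(f)$ at $a$ depends only on the
germ of $f$ at $p(a)$.

Given an open set $V\subset N$ and $s\in\CO_N(V)$, cover $V$ by open
subsets $V_j$ on which $s$ agrees with some $f_j\in\CO(N)$. By the above,
the sections $\psi(f_j)|_{p^{-1}(V_j)}$ glue to a section $\varphi^*s$
over $p^{-1}(V)$ that is independent of all choices. This defines a
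homomorphism of sheaves of algebras, which is local on stalks because it
preserves values. Uniqueness holds because global formal functions
separate points and represent all germs.
\end{proof}

\begin{prpd}\label{prop:morphism}
Let $\alpha:\Dist(M)\to\Dist(N)$ be a coalgebra homomorphism such that
$\alpha(M)\subset N$ and $f\circ\alpha\in\CO(M)$ for all $f\in\CO(N)$.
Then $\alpha=\varphi_*$ for a unique morphism $\varphi:M\to N$. In
particular, the functor $\Dist$ is faithful.
\end{prpd}

\begin{proof}
Apply Lemma \ref{lem:local} to $\psi(f):=f\circ\alpha$ and
$p:=\alpha|_M$. By nondegeneracy of the pairing, $\varphi^*=\psi$ if and
only if $\varphi_*=\alpha$.
\end{proof}

We also need an easy case of the inverse function theorem
(cf.\ \cite[Theorem 1.3]{CSW3}).

\begin{lemd}\label{lem:iso}
Let $\varphi:M\to N$ be a morphism whose reduction is a diffeomorphism
and whose differential is bijective at every point. Then $\varphi$ is an
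isomorphism.
\end{lemd}

\begin{proof}
Identify $\underline M$ with $\underline N$. It suffices to show that
\[
\varphi^*:\RC^\infty(U)[[z_1,\dots,z_l]]\to\RC^\infty(U)[[y_1,\dots,y_k]]
\]
is bijective whenever the open set $U$ lies in a chart of $N$ and in a
chart of $M$. This map preserves constant terms, so
$\varphi^*z_i\equiv\sum_jA_{ij}y_j$ modulo $(y)^2$ for a matrix $A$ over
$\RC^\infty(U)$. The Jacobian matrix of $\varphi$ at $a\in U$ is block
triangular, with diagonal blocks $1$ and $A(a)$. Hence $k=l$ and $A$ is
invertible. On the graded algebras associated to the $(z)$-adic and
$(y)$-adic filtrations, $\varphi^*$ induces the $\RC^\infty(U)$-linear
substitution $z\mapsto Ay$, which is bijective. Both filtrations are
complete and separated, so $\varphi^*$ is bijective.
\end{proof}

\section{Lie pairs of formal Lie groups}\label{sec:pair}

Let $G$ be a formal Lie group. Reduction and $\Dist$ preserve finite
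products. Hence $\underline G$ is a Lie group, and $\Dist(G)$ is a
cocommutative Hopf algebra whose multiplication extends that of
$\underline G$. Its unit is the identity element $e$, and we write $S$
for its antipode. By \eqref{eq:T}, the space $\g:=\RT_e(G)$ consists of
the primitive elements, so it is a Lie algebra under the commutator.
Multiplication by a point $g$, on either side, is a coalgebra
automorphism. Therefore
\begin{equation}\label{eq:Tg}
\RT_g(G)=g\,\g,
\end{equation}
and $\Ad_g\eta:=g\eta g^{-1}$ defines an action of $\underline G$ on $\g$
by Lie algebra automorphisms. We view $\tau\in\Lie(\underline G)$ as an
element of $\g$ by setting
\begin{equation}\label{eq:tau}
f(\tau):=\ddt f(\exp(t\tau))\qquad(f\in\CO(G)).
\end{equation}
This identifies the complexification $\underline\g$ of
$\Lie(\underline G)$ with a linear subspace of $\g$: in a chart, it is
the span of the derivatives in $x_1,\dots,x_n$.

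\begin{lemd}\label{lem:keyG}
Let $f\in\CO(G)$ and $c,c'\in\Dist(G)$. Then $g\mapsto f(cgc')$ is a
smooth function on $\underline G$, and \eqref{eq:key} holds for all
$\tau\in\Lie(\underline G)$.
\end{lemd}

\begin{proof}
Pull $f$ back along the multiplication $G\times G\times G\to G$, and
apply \eqref{eq:slice} to the outer factors. This shows that
$c''\mapsto f(cc''c')$ is a formal function on $G$. Its reduction is
smooth, and \eqref{eq:tau} applied to it is \eqref{eq:key}.
\end{proof}

\begin{prpd}\label{prop:pair}
The pair $\CP(G):=(\g,\underline G)$ is a Lie pair. With
$\CP(\varphi):=(\varphi_*|_{\g},\underline\varphi)$, this defines a
functor $\CP$ from formal Lie groups to Lie pairs.
\end{prpd}

\begin{proof}
The conjugation morphism $G\times G\to G$ induces the map
$c\otimes c'\mapsto\sum c_{(1)}c'S(c_{(2)})$, where
$\Delta c=\sum c_{(1)}\otimes c_{(2)}$. So for $f\in\CO(G)$ and
$\eta\in\g$, the functional
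$F:c\mapsto\sum f(c_{(1)}\eta S(c_{(2)}))$ is a formal function, by
\eqref{eq:slice}. It satisfies
\[
F(g)=f(\Ad_g\eta)\qaq F(\tau)=f([\tau,\eta])
\qquad(g\in\underline G,\ \tau\in\Lie(\underline G)).
\]
Every linear functional on $\g$ is the restriction of some $f$. Thus
$\Ad$ is smooth, and \eqref{eq:tau} applied to $F$ gives condition (ii)
of Definition \ref{df:pair}. Condition (i) is \eqref{eq:key} with $c=g$
and $c'=g^{-1}$. Differentiating (i) and comparing with (ii) shows that
the inclusion $\underline\g\to\g$ preserves brackets.

If $\varphi$ is a homomorphism, then $\varphi_*$ is a Hopf algebra
homomorphism extending $\underline\varphi$. So it preserves primitive
elements and commutators, and it intertwines the actions $\Ad$. By
\eqref{eq:tau}, it extends the differential of $\underline\varphi$.
\end{proof}

\section{Formal Lie groups of Lie pairs}\label{sec:group}

Let $(\q,L)$ be a Lie pair and put $k:=\dim\q/\l$. Extend $\Ad$ to an
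action of $L$ on the universal enveloping algebra $\RU(\q)$. The smash
product
\begin{equation}\label{eq:smash}
H:=\BC[L]\ltimes\RU(\q)=\bigoplus_{g\in L}g\,\RU(\q),\qquad
(gu)(hv):=gh\,(\Ad_{h^{-1}}u)\,v,
\end{equation}
is a cocommutative Hopf algebra in which the elements of $L$ are
group-like and those of $\q$ are primitive. We write $\mu$ for its
multiplication and $S$ for its antipode. The goal of this section is the
following result.

\begin{prpd}\label{prop:group}
\textup{(a)} There is a formal Lie group $G_{\q,L}$, with underlying
formal manifold $L^{(k)}$, such that $\Dist(G_{\q,L})=H$ as Hopf algebras
and $\CP(G_{\q,L})=(\q,L)$.

\noindent\textup{(b)} For every formal Lie group $G$, the functor $\CP$
gives a bijection
\[
\Hom(G_{\q,L},G)\to\Hom\big((\q,L),\CP(G)\big).
\]
\end{prpd}

\subsection{Smooth functionals}

\begin{dfn}\label{df:smooth}
A linear functional $f$ on $H$ is \textbf{smooth} if, for every
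$u\in\RU(\q)$, the function $g\mapsto f(gu)$ is smooth on $L$ and
\begin{equation}\label{eq:smooth}
\ddt f\big(g\exp(t\tau)u\big)=f(g\tau u)\qquad(g\in L,\ \tau\in\Lie(L)).
\end{equation}
\end{dfn}

Fix a basis $\tau_1,\dots,\tau_n$ of $\Lie(L)$, and complete it to a
basis of $\q$ by $\eta_1,\dots,\eta_k$. For $I\in\BN^n$ and $J\in\BN^k$,
put
\[
\tau^{(I)}:=\frac{\tau_1^{i_1}\cdots\tau_n^{i_n}}{i_1!\cdots i_n!}\qaq
\eta^{(J)}:=\frac{\eta_1^{j_1}\cdots\eta_k^{j_k}}{j_1!\cdots j_k!}.
\]
By the Poincar\'e--Birkhoff--Witt theorem (see \cite[Theorem 3.8]{Kn}),
the elements $g\tau^{(I)}\eta^{(J)}$ form a basis of $H$. By the binomial
formula, they obey the same rule \eqref{eq:Delta} as Taylor coefficients.
At each point $g$ of $L^{(k)}$, use the coordinates given by
\[
(x_1,\dots,x_n)\mapsto g\exp(x_1\tau_1)\cdots\exp(x_n\tau_n)
\]
together with $y_1,\dots,y_k$. Matching the two bases gives an
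identification of coalgebras
\begin{equation}\label{eq:ident}
H=\Dist(L^{(k)}),\qquad g\tau^{(I)}\eta^{(J)}=\partial_g^{(I,J)}.
\end{equation}
It is the identity on $L$, and it identifies $\q$ with $\RT_e(L^{(k)})$.

\begin{lemd}\label{lem:smooth}
Under \eqref{eq:ident}, the formal functions on $L^{(k)}$ are exactly the
smooth functionals on $H$.
\end{lemd}

\begin{proof}
Let $R$ be the representation of $\RU(\l)$ on $\RC^\infty(L)$ with
$(R_\tau F)(g)=\frac{d}{dt}\big|_{t=0}F(g\exp(t\tau))$ for
$\tau\in\Lie(L)$. In our coordinates, the $I$-th Taylor coefficient of
$F$ at $g$ is $(R_{\tau^{(I)}}F)(g)$. Hence the formal function
$f=\sum_Jf_Jy^J$ is the functional given by
\begin{equation}\label{eq:coef}
f(g\,v\,\eta^{(J)})=(R_vf_J)(g)\qquad(g\in L,\ v\in\RU(\l),\ J\in\BN^k).
\end{equation}
It is smooth because $R_\tau R_v=R_{\tau v}$. Conversely, let $f$ be a
smooth functional, and put $f_J(g):=f(g\eta^{(J)})$. Then
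$f_J\in\RC^\infty(L)$, and \eqref{eq:coef} follows from \eqref{eq:smooth}
by induction on the degree of $v$.
\end{proof}

Note that $H\otimes H$ is the smash product attached to the Lie pair
$(\q\oplus\q,L\times L)$, so Definition \ref{df:smooth} applies to it as
well.

\begin{lemd}\label{lem:twosided}
Let $f$ be a smooth functional on $H$.

\noindent\textup{(a)} The identity \eqref{eq:key} holds for all
$c,c'\in H$ and $\tau\in\Lie(L)$.

\noindent\textup{(b)} The functionals $f\circ\mu$ on $H\otimes H$ and
$f\circ S$ on $H$ are smooth.
\end{lemd}

\begin{proof}
The degree filtration exhibits $\RU(\q)$ as a union of finite-dimensional
smooth representations of $L$. By condition (ii) and the Leibniz rule,
$\sigma\in\Lie(L)$ acts on them by $w\mapsto\sigma w-w\sigma$.

For (a), we may assume that $c=gu$ and $c'=hv$, with $g,h\in L$ and
$u,v\in\RU(\q)$. Put $w:=\Ad_{h^{-1}}u$ and $\sigma:=\Ad_{h^{-1}}\tau$.
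By condition (i), $\sigma\in\Lie(L)$ and
$\exp(t\tau)h=h\exp(t\sigma)$. Thus
\[
c\,\exp(t\tau)\,c'=gh\exp(t\sigma)\,(\Ad_{\exp(-t\sigma)}w)\,v.
\]
By the product rule and \eqref{eq:smooth}, the left side of
\eqref{eq:key} equals
\[
f(gh\,\sigma wv)+f\big(gh\,(w\sigma-\sigma w)v\big)
=f(gh\,w\sigma v)=f(c\,\tau\,c').
\]

For (b), the functions
\[
f(gu\cdot hv)=f\big(gh\,(\Ad_{h^{-1}}u)v\big)\qaq
f(S(gu))=f\big(g^{-1}\Ad_gS(u)\big)
\]
are smooth in $(g,h)$ and in $g$, respectively. By linearity, it suffices
to check \eqref{eq:smooth} for $f\circ\mu$ in the directions $(\tau,0)$
and $(0,\tau)$. These are the cases $(c,c')=(g,uhv)$ and
$(c,c')=(guh,v)$ of (a). For $f\circ S$, (a) gives
\[
\ddt f\big(S(u)\exp(-t\tau)g^{-1}\big)
=-f\big(S(u)\tau g^{-1}\big)=f\big(S(g\tau u)\big),
\]
which is \eqref{eq:smooth}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:group}}
(a) Form \eqref{eq:ident} for $(\q\oplus\q,L\times L)$, using two copies
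of the chosen bases. The resulting coordinates on
$(L\times L)^{(2k)}=L^{(k)}\times L^{(k)}$ are the product coordinates.
So the identification $H\otimes H=\Dist(L^{(k)}\times L^{(k)})$ obtained
in this way agrees with \eqref{eq:product}.

Since $H$ is a cocommutative Hopf algebra, $\mu$ and $S$ are coalgebra
homomorphisms, and they send points to points. By Lemmas \ref{lem:smooth}
and \ref{lem:twosided} and Proposition \ref{prop:morphism}, they are
induced by morphisms $L^{(k)}\times L^{(k)}\to L^{(k)}$ and
$L^{(k)}\to L^{(k)}$. The unit of $H$ is induced by the morphism
$\Spec(\BC)\to L^{(k)}$ with image $e$. The functor $\Dist$ is faithful
and preserves finite products, so the group axioms for these three
morphisms follow from the Hopf algebra axioms of $H$. This defines
$G_{\q,L}$.

The reduction of $G_{\q,L}$ is the Lie group $L$, and its Lie algebra is
$\q\subset H$. By \eqref{eq:smash}, $g\eta g^{-1}$ is the given
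$\Ad_g\eta$. Finally, \eqref{eq:smooth} with $g=e$ and $u=1$ says that
the embedding \eqref{eq:tau} is the given embedding of $\l$ in $\q$.
Hence $\CP(G_{\q,L})=(\q,L)$.

\smallskip
\noindent(b) Let $(\lambda,\gamma):(\q,L)\to(\g,\underline G)$ be a
homomorphism. The map $\lambda$ extends to an algebra homomorphism
$\lambda:\RU(\q)\to\Dist(G)$, which satisfies
$\lambda(\Ad_gu)=\gamma(g)\lambda(u)\gamma(g)^{-1}$. Therefore
\[
\alpha:H\to\Dist(G),\qquad gu\mapsto\gamma(g)\lambda(u),
\]
is an algebra homomorphism, and it is the only one that extends $\gamma$
and $\lambda$. It is also a coalgebra homomorphism, as one sees on the
generators $g\in L$ and $\eta\in\q$.

Let $f\in\CO(G)$ and $u\in\RU(\q)$. For $\tau\in\Lie(L)$ we have
$\gamma(\exp(t\tau))=\exp(t\lambda(\tau))$. So by Lemma \ref{lem:keyG},
the function $g\mapsto f(\alpha(gu))$ is smooth and
\[
\ddt f\big(\alpha(g\exp(t\tau)u)\big)
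=f\big(\gamma(g)\lambda(\tau)\lambda(u)\big)=f\big(\alpha(g\tau u)\big).
\]
Thus $f\circ\alpha$ is a smooth functional. By Lemma \ref{lem:smooth} and
Proposition \ref{prop:morphism}, $\alpha=\varphi_*$ for a unique morphism
$\varphi:G_{\q,L}\to G$. Since $\alpha$ is multiplicative and $\Dist$ is
faithful, $\varphi$ is a homomorphism, and
$\CP(\varphi)=(\lambda,\gamma)$ by construction. Any homomorphism with
this property induces $\alpha$ on $H$, and so equals $\varphi$.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Lie pairs}
We first prove the equivalence of (1) and (4).

\begin{prpd}\label{prop:equiv}
The functor $\CP$ is an equivalence of categories.
\end{prpd}

\begin{proof}
It is essentially surjective by Proposition \ref{prop:group}\,(a). Let
$G$ be a formal Lie group. By Proposition \ref{prop:group}\,(b), there is
a homomorphism $\varphi:G_{\g,\underline G}\to G$ such that
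$\CP(\varphi)$ is the identity. Its reduction is the identity of
$\underline G$, and $\varphi_*(g\eta)=g\eta$ for all $g\in\underline G$
and $\eta\in\g$. By \eqref{eq:Tg} and Lemma \ref{lem:iso}, $\varphi$ is
an isomorphism. Thus every formal Lie group is isomorphic to some
$G_{\q,L}$, and Proposition \ref{prop:group}\,(b) now says that $\CP$ is
fully faithful.
\end{proof}

\begin{remarkd}
The proof also shows that
$\Dist(G)\cong\BC[\underline G]\ltimes\RU(\g)$ as Hopf algebras, and that
$G\cong\underline G^{(k)}$ as formal manifolds, where
$k=\dim\g/\underline\g$ (cf.\ \cite[Section 8.2]{CSW4}). For groups with
a single point, Proposition \ref{prop:equiv} is the formal Lie theory
theorem.
\end{remarkd}

\subsection{Hopf formal algebras and coalgebras}
We quote the following facts about function spaces, in which no group
structure is involved. For (a), see \cite[Section 4, in particular
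Proposition 4.8]{CSW1}; for (b), see \cite[Theorem 1.9]{CSW1}; for (c),
see \cite[Propositions 5.14 and 5.20]{CSW2}.

\begin{prpd}\label{prop:spaces}
Let $M$ and $N$ be formal manifolds.

\noindent\textup{(a)} The space $\CO(M)$ is the product of the nuclear
Fr\'echet spaces $\CO(Z)$, where $Z$ runs over the components of $M$. In
particular, it is reflexive.

\noindent\textup{(b)} The product of functions identifies
$\CO(M)\opi\CO(N)$ with $\CO(M\times N)$.

\noindent\textup{(c)} The tensor product of functionals identifies
$\CO(M)'\oi\CO(N)'$ with $\CO(M\times N)'$.
\end{prpd}

The next result is \cite[Theorem 1.8]{CSW1}. We include a proof, as
little remains to be done after Lemma \ref{lem:local}.

\begin{lemd}\label{lem:ff}
The map $\varphi\mapsto\varphi^*$ is a bijection from the morphisms
$M\to N$ onto the continuous algebra homomorphisms $\CO(N)\to\CO(M)$.
\end{lemd}

\begin{proof}
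To see that $\varphi^*$ is continuous, we may assume by Proposition
\ref{prop:spaces}\,(a) that $M$ and $N$ are connected. Finitely supported
distributions are continuous and separate formal functions, and
$(\varphi^*f)(c)=f(\varphi_*c)$. So $\varphi^*$ is a linear map of
Fr\'echet spaces with closed graph, and it is continuous.

By Lemma \ref{lem:local}, it remains to show that every continuous
algebra homomorphism $\chi:\CO(N)\to\BC$ is evaluation at a point.
Suppose that the sets $\{b:f(b)\neq0\}$ with $f\in\ker\chi$ cover $N$,
and take a subordinate partition of unity $\{\rho_f\}$. Each $\rho_f$ is
a multiple of $f$, and so lies in $\ker\chi$. But the locally finite sum
$\sum\rho_f$ converges to $1$, which contradicts $\chi(1)=1$. Hence all
elements of $\ker\chi$ have value $0$ at some common point $b$. Applying
this to $f-\chi(f)$ gives $\chi(f)=f(b)$ for all $f\in\CO(N)$.
\end{proof}

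\begin{prpd}\label{prop:hopf}
The functors $G\mapsto\CO(G)$ and $G\mapsto\CO(G)'$ are equivalences from
the category \textup{(4)} of Theorem \ref{thm:main} to the categories
\textup{(3)} and \textup{(2)}, respectively.
\end{prpd}

\begin{proof}
Under Proposition \ref{prop:spaces}\,(b), the diagonal morphism of $M$
induces the multiplication $\mu$ of $\CO(M)$. By Lemma \ref{lem:ff},
group structures on $M$ therefore correspond to those Hopf structures on
the algebra $\CO(M)$ whose antipode $S$ is an algebra homomorphism, and
homomorphisms correspond to homomorphisms. The condition on $S$ always
holds. Indeed, $S(1)=1$, and since $\CO(M)$ is commutative, both
$S\circ\mu$ and $\mu\circ(S\otimes S)$ are inverse to $\mu$ in the
convolution algebra of continuous linear maps
$\CO(M)\opi\CO(M)\to\CO(M)$. This proves the first assertion.

By reflexivity, transposition is a bijection from the continuous linear
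maps $\CO(N)\to\CO(M)$ onto the continuous linear maps
$\CO(M)'\to\CO(N)'$. By Proposition \ref{prop:spaces}\,(b) and (c),
duality turns iterated $\opi$-products of these spaces into iterated
$\oi$-products. The same holds for tensor products of maps and for
permutations of factors, as one checks on elementary tensors. The Hopf
algebra axioms are self-dual. Hence $A\mapsto A'$ is an equivalence from
(3) to (2), which proves the second assertion.
\end{proof}

Propositions \ref{prop:equiv} and \ref{prop:hopf} together prove Theorem
\ref{thm:main}.

\begin{thebibliography}{CSW5}

\bibitem[CSW1]{CSW1} F. Chen, B. Sun and C. Wang,
\textit{Formal manifolds: foundations}, arXiv:2401.01535.

\bibitem[CSW2]{CSW2} F. Chen, B. Sun and C. Wang,
\textit{Function spaces on formal manifolds}, arXiv:2407.09329.

\bibitem[CSW3]{CSW3} F. Chen, B. Sun and C. Wang,
\textit{Formal manifolds: local structure of morphisms, and formal
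submanifolds}, arXiv:2501.11312.

\bibitem[CSW4]{CSW4} F. Chen, B. Sun and C. Wang,
\textit{Lie pairs and formal Lie groups}, arXiv:2604.25616.

\bibitem[CSW5]{CSW5} F. Chen, B. Sun and C. Wang,
\textit{Representations of formal Lie groups and Lie pairs},
arXiv:2609.20547.

\bibitem[Ha]{Ha} M. Hazewinkel,
\textit{Formal Groups and Applications}, Academic Press, New York, 1978.

\bibitem[JKPS]{JKPS} B. Jubin, A. Kotov, N. Poncin and V. Salnikov,
\textit{Differential graded Lie groups and their differential graded Lie
algebras}, arXiv:1906.09630.

\bibitem[Kn]{Kn} A. W. Knapp,
\textit{Lie Groups Beyond an Introduction}, second edition,
Birkh\"auser, Boston, 2002.

\bibitem[Kos]{Kos} B. Kostant,
\textit{Graded manifolds, graded Lie theory, and prequantization}, in:
Differential Geometrical Methods in Mathematical Physics, Lecture Notes
in Math. 570, Springer, Berlin, 1977, 177--306.

\bibitem[Kz]{Kz} J.-L. Koszul,
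\textit{Graded manifolds and graded Lie algebras}, in: Proceedings of the
International Meeting on Geometry and Physics (Florence, 1982), Pitagora,
Bologna, 1983, 71--84.

\bibitem[KS]{KS} A. Kotov and V. Salnikov,
\textit{Various instances of Harish-Chandra pairs}, arXiv:2207.07083.

\bibitem[V]{V} E. G. Vishnyakova,
\textit{On complex Lie supergroups and split homogeneous supermanifolds},
arXiv:0908.1164.

\end{thebibliography}

\end{document}
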